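\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ua}{\mathrm{mCPA}}
\newcommand{\tcpa}{\mathrm{tCPA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{When does target bidding protect against an auctioneer\\ without commitment?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mehta and Perlroth argued that a profit-maximizing advertiser prefers target cost-per-acquisition ($\tcpa$) bidding to marginal ($\ua$) bidding when the auctioneer can revise reserve prices after seeing the bids. We strengthen their main theorem and show where it stops being true.

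Suppose that reserves can be revised per query and per buyer. We prove that an advertiser who replaces an $\ua$ bid by an equal $\tcpa$ target keeps every query she was winning, at the same cost per conversion. Her spend grows by at least the auctioneer's gain in revenue, and this bound is tight. The result holds in every market with any number of $\ua$ and $\tcpa$ competitors, without regularity or distributional assumptions, provided ties are broken consistently. The proof is an exchange argument, which also repairs a gap in the earlier proof.

We then settle, in the negative, whether the preference extends to uniform reserves without a symmetry assumption. With two asymmetric competitors, $\ua$ can be better by an arbitrarily large factor, under every equilibrium selection. One competitor suffices if all reserves are revised but must be uniform, or must be anonymous. Finally, for publishers' floors that depend on the buyer, we find the share of the $\ua$ profit that $\tcpa$ guarantees, up to a constant factor.
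\end{abstract}

{\small\noindent\textbf{Keywords:} Auto-bidding, Commitment, Reserve prices, Auction design, Equilibrium}

\section{Introduction}

An advertiser in an ad auction can fix the most she will pay for any one conversion (the $\ua$ format). She can instead fix what she will pay on average and let an auto-bidder maximize her volume (the $\tcpa$ format). In a truthful auction, a profit maximizer has no reason to choose the second. \citet{MP}, henceforth MP, proposed a reason: the auctioneer may be unable to commit to its reserve prices. It will then raise the reserve up to an $\ua$ bid. Against a target, it can earn more only by delivering more conversions.

MP give two theorems for markets with competition. Their main one \citep[Theorem~3]{MP} states that the bidder's expected profit is higher with $\tcpa$ when reserves can be revised per query and per buyer, under smoothness and support assumptions. The second \citep[Theorem~4]{MP} states the same for a reserve that is uniform across queries, assuming that all $\tcpa$ competitors always place identical marginal bids. One would like a single theorem that needs neither fine-grained reserves nor symmetry. We prove a stronger form of the first theorem, and we show that no such single theorem exists.

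\medskip\noindent{\bf Model:}
We use the general model of MP (Sec.~\ref{sec:model}). A distinguished buyer, \emph{the bidder}, competes with $n$ \emph{extra-buyers} in second-price auctions. The publisher of each query sets a floor on its price. After the buyers choose formats and submit bids or targets, the auctioneer sets reserves to maximize revenue.

\medskip\noindent{\bf Results:}
For per-query personalized reserves, we prove that $\tcpa$ dominates $\ua$ \emph{query by query} (Theorem~\ref{th:main}). In every realization of the market, a target $b$ wins all that an $\ua$ bid $b$ wins, and both cost $b$ per conversion. The target also wins at least as many conversions as it would if the bidder were the only buyer of everything that her competitors do not win under $\ua$. Nothing is assumed about beliefs, price distributions or the competitors' strategies.

The argument in MP has a gap, which we describe in Remark~\ref{rem:gap}. The comparison depends on the floor being a price for the query, whoever buys it. If floors depend on the buyer, as they do when they are quoted per conversion, dominance fails. A bidder with value $v$ can still secure a fraction $(\sqrt v-\sqrt b)/(\sqrt v+\sqrt b)$ of the profit from the $\ua$ bid $b$, and this is tight up to a constant factor (Theorem~\ref{th:floors}).

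Sec.~\ref{sec:uniform} treats coarser reserves. If only the bidder's uniform reserve is revised, then with two asymmetric extra-buyers the best $\ua$ bid can beat the best target by any factor (Theorem~\ref{th:asym}). If all reserves are revised but are uniform, or are per-query but anonymous, this happens with one extra-buyer (Theorem~\ref{th:coarse}). So neither ``per-query'' nor ``personalized'' can be removed from Theorem~\ref{th:main}.

\medskip\noindent{\bf Intuition:}
A target lets the auctioneer sell the bidder queries whose floors exceed $b$, financed by the margin on her other queries. With fine reserves, this is the only effect of the switch. A competitor who loses such an expensive query was also losing margin on it. That competitor now needs fewer cheap queries, so has no need of the bidder's. With coarse reserves, the auctioneer can sell expensive queries only by raising marginal bids, and a marginal bid acts on every auction at once.

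\subsection{Related Work}
The auto-bidding model is due to \citet{ABM}. The survey of \citet{survey} describes the MP theorem, and we know of no later strengthening of it. Credible auctions were introduced by \citet{AL}.

Our outcomes are the auto-bidding equilibria of \citet{LT}, with reserves. They are PPAD-hard to compute \citep{APZ,LT}. It is known that they can respond non-monotonically to an advertiser's target when the auction is fixed \citep{AMP,LT}; see also \citet{LZ}. Those results do not compare the two formats against an optimizing auctioneer. The chain of price effects in Theorem~\ref{th:asym} resembles the gates of \citet{LT}.

Without floors, it is known that a seller who knows the targets can collect the whole target-weighted value \citep{BDMMZ,LT}. Lemma~\ref{lem:lp} adds floors, using the idea from MP of steering the allocation with personalized reserves. Our exchange argument is in the spirit of flow-decomposition proofs of substitutability \citep{GP}. Here the flows have gains and losses, and we use optimality to control them.

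\section{Model}\label{sec:model}

Queries form a finite measure space $(X,\mu)$. Each point stands for a unit mass of identical queries, which may be split and priced separately. Buyer $0$ is the bidder, with value $v$ per conversion, and buyers $1,\dots,n$ are the extra-buyers. Query $x$ gives buyer $i$ an expected $q_i(x)\ge0$ conversions. Its publisher requires a price of at least $f(x)\ge 0$.\footnote{MP write the floor in units of the bidder's conversions, as $p_B=f/q_0$, and do not spell out how it applies to the extra-buyers. Sec.~\ref{sec:floors} covers the other readings.} These functions are integrable, and pointwise statements hold almost everywhere.

\subsection{Auto-bidding formats}
Buyer $i$ submits a target $T_i>0$ and a cap $\bar b_i\in[T_i,\infty]$. Her auto-bidder chooses a marginal bid $b_i\in[T_i,\bar b_i]$ and bids $b_iq_i(x)$ on query $x$. The $\ua$ format with bid $b$ is the case $T_i=\bar b_i=b$. The $\tcpa$ format is the case $\bar b_i=\infty$. Extra-buyers may use any cap.

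Let $r_i(x)\in[0,\infty]$ be the reserve of buyer $i$ on query $x$. Her bid is \emph{admitted} if $q_i(x)>0$, $r_i(x)<\infty$ and $b_iq_i(x)\ge\max\{r_i(x),f(x)\}$. Every query with an admitted bid goes to a highest one, with ties split in any way. The winner pays the maximum of her reserve, the floor and the other admitted bids.

Write $y_i(x)$ for the fraction of $x$ won by $i$, $V_i=\int q_iy_i\,d\mu$ for her conversions, and $P_i$ for her payment. Her \emph{slack} is $T_iV_i-P_i$. The bids and the allocation form an \emph{outcome} if each buyer's slack is nonnegative, and is zero unless $b_i=\bar b_i$. The bidder's payoff is $vV_0-P_0$, and the auctioneer's revenue is $\sum_iP_i$.

\subsection{Lack of commitment}
The buyers submit their reports first. The auctioneer then observes the market and the reports, and chooses reserves from a permitted class. Any earlier announcement is irrelevant. Reserves are \emph{uniform} if $r_i(x)=r_iq_i(x)$ for constants $r_i\in[0,\infty]$. They are \emph{anonymous} if $r_i(x)$ does not depend on $i$. Unrestricted reserves are called \emph{per-query personalized}.

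A reserve profile may have several outcomes. The following notion avoids choosing among them.

\begin{definition}
An outcome of a permitted reserve profile is \emph{rational} if there is no permitted profile that has an outcome and all of whose outcomes yield strictly more revenue.
\end{definition}

Under any rule for selecting outcomes, a best response of the auctioneer produces a rational outcome. The bidder may be uncertain about the market and the other reports. We write $u^*(\ua|v)$ and $u^*(\tcpa|v)$ for the supremum of her expected payoff over bids and over targets, when rational outcomes are played.

Following MP, we fix $b>0$ and compare two worlds that differ only in the bidder's report. In \emph{world $M$} she submits the $\ua$ bid $b$. In \emph{world $T$} she submits the $\tcpa$ target $b$.

\section{Per-query personalized reserves}\label{sec:general}

\subsection{The auctioneer's problem}
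Put $w_i=T_iq_i$, $s_i=w_i-f$ and $E_i=\{q_i>0,\ \bar b_iq_i\ge f\}$. We call $\sigma_i(y)=\int s_iy_i\,d\mu$ the \emph{margin} of buyer $i$. Consider the linear program
\begin{equation}\label{eq:lp}
\max\ \Pi(y)=\sum_i\int w_iy_i\,d\mu\quad\text{s.t.}\quad y_i\ge0,\quad \sum_iy_i\le1,\quad y_i=0\text{ off }E_i,\quad \sigma_i(y)\ge0 .
\end{equation}
Its feasible set is weakly compact in $L^2$, and it is bounded in $L^\infty$, so the maximum is attained. The two worlds differ only in $E_0$, which is $\{q_0>0,\ s_0\ge0\}$ in world $M$ and $\{q_0>0\}$ in world $T$.

\begin{lemma}\label{lem:lp}
With per-query personalized reserves, the allocations of rational outcomes are exactly the optimal solutions of \eqref{eq:lp}. In every rational outcome, $P_i=T_iV_i$ for all $i$.
\end{lemma}

\begin{proof}
In any outcome, $i$ wins only in $E_i$, and $\int fy_i\le P_i\le\int w_iy_i$. So the allocation is feasible and revenue is at most $\Pi(y)$. It remains to show that every feasible $y$ can be forced, with revenue $\Pi(y)$.

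Split the queries into disjoint sets $X_i$ according to $y$. Set $r_i=\infty$ off $X_i$ and $r_i=\max\{f,\tau_iw_i\}$ on $X_i$. Since $\sigma_i(y)\ge0$, the intermediate value theorem gives $\tau_i\in[0,1]$ with $\int_{X_i}r_i=\int_{X_i}w_i$. By bidding $\bar b_i$, buyer $i$ wins all of $X_i$ with zero slack, so these bids form an outcome.

Suppose that in some outcome she misses a part of $X_i$ of positive measure. Then $b_i<\bar b_i$, and $r_i>b_iq_i\ge w_i$ on the missed part. Her slack is therefore positive, which is not allowed.
\end{proof}

If \eqref{eq:lp} has several solutions, the auctioneer could use its indifference to reward one format, so some tie-breaking assumption is necessary. We say that ties are broken \emph{consistently} if the auctioneer picks the optimal solution that minimizes
\[
\Psi(y)=\sum_i\int\psi_i(x,y_i(x))\,d\mu .
\]
Here the $\psi_i$ are any bounded measurable functions that are continuous and strictly convex in the second argument and are the same in both worlds. An example is $\psi_i(x,t)=t^2$. The minimizer exists and is unique. The condition is vacuous when the optimal solutions are unique.

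\subsection{The value of a target}
Given an allocation $y$ of world $M$, define
\[
V^{\rm alone}=\max\Big\{\int q_0\xi\,d\mu\ :\ 0\le \xi\le 1-\sum_{j\ge1}y_j,\ \ \int(bq_0-f)\,\xi\,d\mu\ge0\Big\}.
\]
This is the volume that the target $b$ would buy in the one-bidder market formed by the queries that the extra-buyers do not win in $y$.

\begin{theorem}\label{th:main}
Suppose that reserves are per-query personalized. Fix any market, any reports of the extra-buyers, and any $b>0$. Let $y$ and $y'$ be the allocations of rational outcomes in worlds $M$ and $T$. The bidder pays $b$ per conversion in both. Moreover:
\begin{itemize}
\item[(i)] There are rational allocations $z$ in world $M$ and $z'$ in world $T$ with $z_0\le y_0'$ and $y_0\le z_0'$ pointwise.
\item[(ii)] If ties are broken consistently, then $y_0\le y_0'$ pointwise, and
\begin{equation}\label{eq:gain}
V_0(y')-V_0(y)\ \ge\ \frac{\Pi(y')-\Pi(y)}{b}\ \ge\ V^{\rm alone}-V_0(y)\ \ge\ 0 .
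\end{equation}
\end{itemize}
\end{theorem}

The first two inequalities in \eqref{eq:gain} are equalities when $n=0$. The last one is an equality when $f=0$. Part (i) shows that the bidder's volume also weakly increases if ties are always broken in her favor, or always against her.

The proof uses two lemmas. Call a query \emph{cheap} if some buyer has $q_i>0$ and $s_i\ge0$ on it, and \emph{expensive} otherwise. The sets $X^+$ of cheap queries and $X^-$ of expensive queries are the same in both worlds.

\begin{lemma}[Sorting]\label{lem:sort}
In an optimal solution of either world, every cheap query is sold in full, and only to buyers with $s_i\ge0$.
\end{lemma}

\begin{proof}
Take any cheap mass that is unsold, or is sold to a buyer $j$ with $s_j<0$. Give it to a buyer $i$ with $q_i>0$ and $s_i\ge0$. These queries lie in $E_i$, and no margin falls. Revenue rises strictly, because $w_i>0$ in the first case and $w_i\ge f>w_j$ in the second.
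\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $y$ be optimal in world $M$ and $y'$ optimal in world $T$. There are $z$ optimal in world $M$ and $z'$ optimal in world $T$ such that $z+z'=y+y'$, each $z_i(x)$ lies between $y_i(x)$ and $y_i'(x)$, and $z_0\le y_0'$.
\end{lemma}

\begin{proof}
We carry out only part of the change from $y$ to $y'$. The part includes all of the bidder's losses and none of her expensive purchases.

\step{Step 1: transfers.}
Add a dummy buyer $\bot$ who holds the unsold mass. For $i,j\in\{0,\dots,n,\bot\}$ define
\[
m_{ij}=\frac{(y_i-y_i')^+\,(y_j'-y_j)^+}{\sum_k(y_k'-y_k)^+},\qquad\text{with }0/0=0 .
\]
Then $y_i'-y_i=\sum_km_{ki}-\sum_jm_{ij}$, and at each query a buyer either only gives or only receives.

By Lemma~\ref{lem:sort}, transfers on $X^+$ do not involve $\bot$. They weakly lower the giver's margin and weakly raise the receiver's. On $X^-$ the signs are reversed for the real buyers. The bidder gives nothing on $X^-$, since $y_0=0$ there.

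For $t\in[0,1]^n$, put $t_0=1$ and scale the transfers as follows:
\[
m^t_{ij}=\begin{cases}
t_i\,m_{ij}&\text{on }X^+,\\
t_j\,m_{ij}&\text{on }X^-\text{, if }j\in\{1,\dots,n\},\\
0&\text{on }X^-\text{, if }j\in\{0,\bot\}.
\end{cases}
\]
Thus $t_i$ scales the transfers that cost extra-buyer $i$ margin. Let
\[
z_i=y_i+\sum_km^t_{ki}-\sum_jm^t_{ij},\qquad z'=y+y'-z .
\]
Including $\bot$, the coordinates of $z$ sum to one, as do those of $z'$. Each coordinate lies between $y_i$ and $y_i'$. Where $y_0>y_0'$ the query is cheap, so $t_0=1$ gives $z_0=y_0'$. Hence $z_0\le y_0'$ everywhere.

\step{Step 2: choosing $t$.}
For an extra-buyer $i$, we have $\Delta_i:=\sigma_i(z)-\sigma_i(y)=G_i(t)-t_iL_i$, where
\[
G_i(t)=\int_{X^+}s_i\sum_km^t_{ki}+\int_{X^-}|s_i|\sum_jm^t_{ij},\qquad
L_i=\int_{X^+}s_i\sum_jm_{ij}+\int_{X^-}|s_i|\sum_km_{ki}.
\]
Let $\bar G_i$ be the expression for $G_i(t)$ with $m$ in place of $m^t$. Then $0\le G_i(t)\le\bar G_i$ and $\bar G_i-L_i=\sigma_i(y')-\sigma_i(y)$.

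By Brouwer's theorem, we can choose $t$ so that $t_i=\min\{1,G_i(t)/L_i\}$ for every $i$ with $L_i>0$. For this $t$ we have $\Delta_i=(G_i(t)-L_i)^+$ for all $i\ge1$, and so
\[
0\le\Delta_i\le\big(\sigma_i(y')-\sigma_i(y)\big)^+ .
\]
It follows that $\sigma_i(z)\ge\sigma_i(y)\ge0$ and $\sigma_i(z')=\sigma_i(y')-\Delta_i\ge\min\{\sigma_i(y),\sigma_i(y')\}\ge0$. Also $z_i$ and $z_i'$ vanish off $E_i$. So both allocations are feasible for every extra-buyer.

\step{Step 3: the bidder's constraints.}
On $X^-$ we have $z_0=0$. On $X^+$, Lemma~\ref{lem:sort} shows that $z_0>0$ only where $q_0>0$ and $s_0\ge0$. So $z$ is feasible in world $M$.

Let $\Delta_0=\sigma_0(z)-\sigma_0(y)$. Nothing was transferred to $\bot$, so $z_\bot\le y_\bot$. Using $w_i=f+s_i$ and the optimality of $y$,
\[
0\ \ge\ \Pi(z)-\Pi(y)\ =\ \int f\,(y_\bot-z_\bot)\,d\mu+\sum_{i=0}^n\Delta_i\ \ge\ \Delta_0 .
\]
Therefore $\sigma_0(z')=\sigma_0(y')-\Delta_0\ge0$, and $z'$ is feasible in world $T$.

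Finally, $\Pi(z)+\Pi(z')=\Pi(y)+\Pi(y')$. Since $y$ and $y'$ are optimal, so are $z$ and $z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The claim about payments is Lemma~\ref{lem:lp}. Part (i) is Lemma~\ref{lem:exchange}, because $z_0'=y_0+y_0'-z_0\ge y_0$.

For (ii), the pair $(z_i,z_i')$ lies between $y_i$ and $y_i'$ and has the same sum. Convexity gives $\Psi(z)+\Psi(z')\le\Psi(y)+\Psi(y')$. Since $y$ and $y'$ are the unique minimizers in their worlds, $z=y$. Thus $y_0\le y_0'$.

It follows that $(y_0,y_1',\dots,y_n')$ is feasible in world $M$. Its revenue is $\Pi(y')-b\,(V_0(y')-V_0(y))$, and this is at most $\Pi(y)$. That is the first inequality in \eqref{eq:gain}. For the second, let $\xi$ attain $V^{\rm alone}$, with $\xi=0$ where $q_0=0$. Then $(\xi,y_1,\dots,y_n)$ is feasible in world $T$. For the third, $\xi=y_0$ is a candidate in the definition of $V^{\rm alone}$.
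\end{proof}

\begin{corollary}\label{cor:dom}
Suppose that reserves are per-query personalized and ties are broken consistently. For every $b\le v$, the target $b$ pays the bidder at least as much as the $\ua$ bid $b$, in every realization. Hence $u^*(\tcpa|v)\ge u^*(\ua|v)$ under any beliefs.

For $b<v$, the target pays strictly more in every realization where, in world $M$, her margin is positive and a positive mass of queries with $q_0>0$ is unsold.
\end{corollary}

\begin{proof}
Her payoff is $(v-b)V_0$ in both worlds, and bids above $v$ earn nothing positive. In the last case, a small enough fraction of the unsold mass can be added to $y_0$ without exhausting her margin. So $V^{\rm alone}>V_0(y)$.
\end{proof}

The assumptions of MP imply the condition for strictness. They give positive probability to the event that no extra-buyer can bid as much as $bq_0$ on any query. In that event, the solution of \eqref{eq:lp} in world $M$ gives the bidder $\{f\le bq_0\}$ and leaves the rest unsold. Their positive density assumption puts mass on both $\{f<bq_0\}$ and $\{f>bq_0>0\}$. Applying Corollary~\ref{cor:dom} to an optimal $\ua$ bid gives their strict inequality.

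\subsection{Floors that depend on the buyer}\label{sec:floors}

\begin{remark}\label{rem:gap}
Step~2.2 in the proof of \citet[Theorem~3]{MP} reproduces, in world $M$, the revenue that the extra-buyers pay in world $T$. It concludes that this revenue cannot be the larger one. But the reproduction loses the bidder's expensive purchases, so it need not raise total revenue. Lemma~\ref{lem:exchange} supplies the missing argument. It uses the fact that the floor is common to all buyers, and the next theorem shows that some such fact is needed.
\end{remark}

Let buyer $i$ now face her own floor $f_i(x)$. A floor $p(x)$ per conversion is the case $f_i=pq_i$. Lemma~\ref{lem:lp} and its proof remain valid with $f_i$ in place of $f$.

\begin{theorem}\label{th:floors}
Suppose that reserves are per-query personalized and floors may depend on the buyer.
\begin{itemize}
\item[(i)] Let $0<b<v$. In every realization and for all rational outcomes, the target $\sqrt{bv}$ pays at least $\frac{\sqrt v-\sqrt b}{\sqrt v+\sqrt b}$ times as much as the $\ua$ bid $b$.
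\item[(ii)] For all small $\eps>0$, there is a market with per-conversion floors, two extra-buyers and $v=1+2\eps$ in which the $\ua$ bid $1+\eps$ pays at least $\eps$, while $u^*(\tcpa|v)=O(\eps^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), let $T=\sqrt{bv}$. Let $y$ be optimal for the bid $b$, and $y'$ for the target $T$. Let $\Pi_\emptyset$ be the optimal revenue without the bidder, and let $\Pi'$ be the optimal revenue at target $T$. The allocation $y$ earns at least $\Pi_\emptyset$ at the bid $b$, and it remains feasible at the target $T$. Removing the bidder from $y'$ preserves feasibility. Hence
\[
\Pi_\emptyset+(T-b)V_0(y)\ \le\ \Pi'\ \le\ \Pi_\emptyset+TV_0(y').
\]
So $(v-T)V_0(y')\ge(v-T)(1-b/T)V_0(y)=(\sqrt v-\sqrt b)^2\,V_0(y)$. Dividing by $(v-b)V_0(y)$ gives the stated factor. Part (ii) is proved in Appendix~\ref{app:floors}.
\end{proof}

In the market of part (ii), the factor in part (i) is about $\eps/4$. Its order of magnitude is therefore optimal.

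\section{Uniform and anonymous reserves}\label{sec:uniform}

We return to a common floor $f$.

\subsection{Revising only the bidder's reserve}
Suppose that the extra-buyers have fixed uniform reserves $r_j\le T_j$. The symmetry assumption of MP is needed only among extra-buyers who meet in some auction. Say that $i$ and $j$ \emph{compete} if $q_iq_j>0$ on a set of positive measure.

\begin{proposition}\label{prop:pos}
Suppose that, for $i\ne j$, the ratio $q_i/q_j$ has no atoms on $\{q_iq_j>0\}$. Take outcomes with finite marginal bids $(b_i)$ in world $M$ and $(b_i')$ in world $T$, in which the bidder's uniform reserves are at most $b$. Suppose that $b_i'/b_i=b_j'/b_j$ whenever two extra-buyers compete and neither uses $\ua$. Then the bidder wins in world $T$ every query that she wins in world $M$.
\end{proposition}

\begin{proof}
Let $\rho_i=b_i'/b_i$. Then $\rho_0\ge1$, and $\rho_j=1$ for $\ua$ extra-buyers. Suppose that the bidder loses a positive mass of queries to $i$. Then $\rho_i>\rho_0$, and every competitor of $i$ has ratio in $[1,\rho_i]$.

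So $i$ keeps all her queries, at weakly higher prices. Each new query costs her at least $b_iq_i\ge T_iq_i$, and strictly more if it was the bidder's. Her slack in world $M$ was zero, since $b_i<\bar b_i$. It is therefore negative in world $T$, a contradiction.
\end{proof}

The hypothesis on the bids holds in symmetric games, and whenever no two $\tcpa$ extra-buyers compete. A single competing pair is enough to reverse the bidder's preference.

\begin{theorem}\label{th:asym}
Suppose that the auctioneer chooses a uniform reserve for the bidder, and that the extra-buyers have no reserves. For every $\eps\in(0,1/4]$, there is a random market with two $\tcpa$ extra-buyers, who have equal targets, such that for $v=2$ and whichever rational outcomes are played,
\[
u^*(\ua|v)\ge\tfrac12\qquad\text{and}\qquad u^*(\tcpa|v)\le25\eps .
\]
\end{theorem}

In this market the auctioneer uses the bidder's auto-bidder to raise a competitor's prices. A low reserve pushes her marginal bid above her value. This makes buyer 1 pay more, so buyer 1 bids less. Buyer 2 then pays less and bids much more. She buys expensive inventory, which the auctioneer wants, and she also takes the bidder's main queries. An $\ua$ bid cannot be pushed up in this way. The proof is in Appendix~\ref{app:asym}.

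\subsection{Revising all reserves}

\begin{theorem}\label{th:coarse}
Suppose that the auctioneer chooses uniform reserves for all buyers, or that it chooses anonymous per-query reserves. For every $\eps\in(0,1/200]$, there is a market with one $\tcpa$ extra-buyer such that for $v=1+2\eps$ and whichever rational outcomes are played,
\[
u^*(\ua|v)\ge\eps\qquad\text{and}\qquad u^*(\tcpa|v)\le400\eps^2 .
\]
\end{theorem}

Here the auctioneer wants to sell the bidder some expensive queries, which requires a high marginal bid from her. That bid would also win queries that are better sold to the extra-buyer. So the auctioneer raises the extra-buyer's bid too, and the bidder loses her profitable queries. The proof is in Appendix~\ref{app:coarse}.

A game with one extra-buyer is symmetric in the sense of MP. Thus \citet[Theorem~4]{MP} does not allow arbitrary revision of the extra-buyers' reserves, contrary to a remark made there.

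\begin{remark}[On the assumptions of MP]
The counterexamples do not rely on irregular markets. In each one, for all finite positive bids of the extra-buyers, the bidder's price distribution has finite mass and a continuous positive density.

MP also give the extra-buyers independent values, with full support on intervals $[0,\bar v_j]$, that bound their marginal bids. To meet this, let each value be large with probability $1-\eps^2$: above $10L$ in Appendices~\ref{app:asym} and~\ref{app:coarse}, and above $5$ in Appendix~\ref{app:floors}. Such a type submits our target with a cap equal to her value, which does not affect the proofs. Other types bid their value with $\ua$. Our bounds then change by $O(\eps^2)$.
\end{remark}

\section{Conclusion}
When reserves can be tailored to both query and buyer, a target dominates an equal marginal bid query by query, in every market with common floors. When reserves are uniform or anonymous, no positive fraction of the $\ua$ profit is guaranteed. The case for $\tcpa$ bidding therefore depends on which instruments the auctioneer has, as well as on its lack of commitment.

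We have not determined the best constant in Theorem~\ref{th:floors}, and we have not treated competitors with budgets. The bidder's profit per conversion is small in Theorem~\ref{th:coarse}, unlike in Theorem~\ref{th:asym}. We do not know whether this is necessary.

\appendix

\section{Conventions for the examples}
Each market is a disjoint union of blocks. A buyer who is not listed in a block has $q_i=0$ there. An entry $g/q_i\in[\alpha,\beta]$ means that, under the normalized measure $q_i\,d\mu$ on the block, the ratio has a density that is continuous on $\mathbb R$, supported in $[\alpha,\beta]$ and symmetric about the midpoint. We write $V_i(B)$ for the conversions of buyer $i$ in block $B$.

To show that outcomes exist, we use the Poincar\'e--Miranda theorem \citep{Kulpa}. It states that a continuous map $g:\prod_{i=1}^k[\alpha_i,\beta_i]\to\mathbb R^k$ has a zero if each $g_i$ is nonnegative on the face $x_i=\alpha_i$ and nonpositive on the face $x_i=\beta_i$. We apply it to the slacks as functions of the marginal bids. They are continuous because ties between bids have measure zero and the floors cause no jumps. The slack of $i$ is nonnegative at $b_i=T_i$, since no winner pays more than her bid.

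Appendices~\ref{app:asym} and~\ref{app:coarse} use rationality only through comparisons with a few explicit reserve profiles. Their bounds hold for any auctioneer who earns at least as much as with those profiles.

\section{Proof of Theorem~\ref{th:floors}(ii)}\label{app:floors}

Let $T_1=2$ and $T_2=4$, with no caps, and let $f_i=pq_i$.

\begin{center}
\begin{tabular}{lllll}
\toprule
Block&Buyers&Size&Floor $p$&Conversions\\
\midrule
$Z$&$0$&$\int q_0=\zeta:=100\eps^2$&exponential, mean $1/2$&\\
$A$&$0,2$&$\int q_0=1$&$f_0/q_0\in[1,1+\eps]$&$q_2=pq_0/4$\\
$C$&$0,1$&$\int(2-p)q_1=\eps$&$f_0/q_0\in[1+3\eps,1+4\eps]$&$q_1=pq_0/7$\\
$B$&$1,2$&$\int q_1=1$&$2-\eps$&$q_2=q_1/2$\\
$D_1$&$1$&$\int q_1=1$&$2+\eps$&\\
$D_2$&$2$&$\int q_2=1$&$5$&\\
\bottomrule
\end{tabular}
\end{center}

We have $\int_Cq_1=\eps+O(\eps^2)$ and $\int_Cq_0=7\eps+O(\eps^2)$. The margins of buyer 1 on $C$, $B$ and $D_1$ are $\eps$, $\eps$ and $-\eps$. Those of buyer 2 on $B$ and $D_2$ are $1+\eps/2$ and $-1$. On $A$ we have $w_2=pq_0$ and $s_2=p(1-p/4)q_0$, so $\frac34q_0\le s_2\le(\frac34+O(\eps))q_0$.

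\step{Step 1: the $\ua$ bid $b=1+\eps$.}
Give the bidder $A$ and $Z\cap\{p\le b\}$. Give buyer 1 the blocks $C$ and $D_1$, and buyer 2 the blocks $B$ and $D_2$. This is feasible, and every query that can be sold goes to a buyer with the largest $w_i$ among those with $x\in E_i$. So every optimal solution has the same property. Since $w_0>w_2$ on $A$, the bidder wins all of $A$ and earns at least $\eps$.

\step{Step 2: low and high targets.}
By Lemma~\ref{lem:lp}, a target $T$ pays $(v-T)V_0$, so we may assume $T<v$. Suppose that $T\le1-\eps$. Conversions outside $Z$ cost at least $1$, so $V_0-\zeta\le TV_0$. The payoff is then at most $\zeta(v-T)/(1-T)\le3\zeta$.

\step{Step 3: targets $T\in(1-\eps,v)$.}
Put $\theta_0=w_0$, $\theta_1=w_1+5s_1$ and $\theta_2=w_2+5\eps s_2$. Every feasible $y$ satisfies $\Pi(y)\le\sum_i\int\theta_iy_i$.

Let $a=\int_Apq_0$. Up to $O(\eps^2)$, the integrals of $\max\{0,\theta_0,\theta_1,\theta_2\}$ over $Z,A,C,B,D_1,D_2$ are
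\[
0,\qquad a+\tfrac{15}4\eps,\qquad 7\eps,\qquad 2+5\eps,\qquad 2-5\eps,\qquad 4-5\eps .
\]
On $A$ we have $\theta_2\ge(1+\frac{15}4\eps)q_0\ge\theta_0+\eps q_0$. Therefore
\begin{equation}\label{eq:dual}
\Pi(y)\le a+8+\tfrac{23}4\eps-\eps V_0(A)+O(\eps^2).
\end{equation}

Now consider the following allocation.
\begin{itemize}
\item Buyer 2 gets $A$, $D_2$ and a quarter of each query in $B$. Her margin is at least $\frac34-1+\frac14=0$.
\item Buyer 1 gets $D_1$, the rest of $B$ and a quarter of each query in $C$. Her margin is $0$.
\item The bidder gets $Z$ and the rest of $C$. Her margin is at least $(\frac12-\eps)\zeta-\frac34\cdot5\eps\cdot8\eps>0$.
\end{itemize}
Its revenue is $a+8+\frac14\cdot2\eps+\frac34\cdot7\eps+O(\eps^2)=a+8+\frac{23}4\eps+O(\eps^2)$. By \eqref{eq:dual}, every optimal solution has $V_0(A)=O(\eps)$, and hence $V_0=O(\eps)$. Since $v-T<3\eps$, the payoff is $O(\eps^2)$, uniformly in $T$.\qed

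\section{Proof of Theorem~\ref{th:asym}}\label{app:asym}

Let $T_1=T_2=1$, with no caps. The only uncertainty is a number $\phi$, uniform on $[1/2,1]$, which the bidder does not observe.

\begin{center}
\begin{tabular}{lllll}
\toprule
Block&Buyers&Size&Floor&Conversions\\
\midrule
$Z$&$0$&$\int q_0=\eps^2$&$f/q_0$ exponential, mean $1/4$&\\
$A$&$0,2$&$\int q_0=1$&$f/q_0\in[\phi,\phi+\eps]$&see below\\
$S$&$0,1$&$\int q_0=1$&$0$&$q_1/q_0\in[4,6]$\\
$U$&$1$&$\int q_1=2$&$f/q_1\in[2,3]$&\\
$C$&$1,2$&$\int q_2=c$&$0$&$q_1/q_2\in[1/5,1/4]$\\
$W$&$2$&$\int q_2=c$&$f/q_2\in[L,2L]$&\\
\bottomrule
\end{tabular}
\end{center}

On $A$, under $q_0\,d\mu$, the ratio $q_2/q_0$ is independent of $f/q_0$ and takes values in $[\tau,1/2]$. Its logarithm has a continuous density bounded by $\eps^2/20$, which is possible for small enough $\tau>0$. Set $L=4/\tau\ge8$ and $c=120L$.

Note that $\int_Sq_1=5$, and that buying all of $U$ costs buyer 1 a slack of $3$. The bidder has fewer than $5/2$ conversions available. Let $r$ be her reserve per conversion.

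\step{Step 1: bounds valid in every outcome.}
Buyer 2 gains at most $c+1/2$ slack on $A\cup C$, and all of $W$ would cost her at least $(L-1)c$. So $b_2<2L$.

Buyer 1 gains slack only on $S$, and at most $5$. On $C$ she loses $b_2q_2-q_1\ge\frac34q_2$ per query. So she wins at most $20/3$ of the $c$ units of $\int_Cq_2$, and $b_1<5b_2$. Both extra-buyers have finite bids, and hence zero slack.

Winning all of $S$ would cost the bidder at least $5$, which exceeds her value for all her conversions. With a target $T<2$ and $r\le T$, this gives $b_0<6b_1$ and zero slack. With a target $T\ge2$, either her slack is zero, or $b_0=\infty$ and she wins all of $S$. In both cases her payoff is nonpositive.

For $T<2$ and $r=0$, the same estimates show that the slacks are negative on the upper faces of $[T,60L]\times[1,10L]\times[1,2L]$. So an outcome exists. For an $\ua$ bid and any $r$, use the last two factors of this box.

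\step{Step 2: the $\ua$ bid $3/2$.}
Buyer 1 wins all of $S$. She pays $3/2$ for it if $r\le3/2$, and nothing otherwise. This leaves her more slack than $U$ can absorb. So she wins part of $C$, which requires $b_1\ge4b_2$.

Buyer 2 then pays $b_1q_1\ge\frac45b_2q_2$ on $C$, and by Step 1 she wins most of $C$. She gains no slack on $A$, where $f\ge q_0/2\ge q_2$, and none on $W$. Hence $b_2\le5/4$, and $W$ is unsold. If $r\le3/2$, the bidder wins all of $A$, because $b_2q_2\le\frac58q_0$ and $f\le\frac54q_0$ there.

If $r>3/2$, revenue is $V_1+V_2\le5+2+c+\frac12$.

If $r=3/2$, buyer 1 buys all of $U$ and spends her remaining slack of $1/2$ on $C$. Her price there is at least $q_2$, so the integral of $q_2-q_1$ over her part of $C$ is at most $1/2$. Thus $V_1+V_2\ge5+2+c-\frac12$. The bidder pays at least $3/2$, so revenue is at least $c+8$.

Every rational outcome therefore has $r\le3/2$, and the bidder earns at least $1/2$.

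\step{Step 3: a target $T<2$, when $\phi\le T-\eps$.}
Here $T\ge1/2$, and $f\le Tq_0$ on $A$. Consider any outcome with $r=0$.

Suppose that $b_0\le4$. Then the bidder wins nothing in $S$. On $Z$ she gains slack at least $(T-\frac14)\eps^2\ge\eps^2/4$. On $A$ she loses at most
\[
\int_{A\cap\{b_2q_2\le b_0q_0\}}b_2q_2\,d\mu\ \le\ \frac{\eps^2}{20}\int_{-\infty}^{\log(b_0/b_2)}b_2e^u\,du\ =\ \frac{\eps^2b_0}{20}\ \le\ \frac{\eps^2}5 .
\]
Her slack is then positive, contrary to Step 1. So $b_0>4$.

Buyer 1 now gains at most $\int_S(q_1-4q_0)=1$ on $S$, and cannot buy all of $U$. Hence $b_1<3$ and $b_0<18$. Buyer 2 wins all of $C$ at prices below $\frac34q_2$, gaining slack at least $c/4$. She loses at most $18$ on $A$. Since her total slack is zero,
\[
(2L-1)V_2(W)\ge c/4-18=30L-18\ge13(2L-1).
\]
Revenue is therefore at least $c+13$.

For any $r$, an outcome in which $W$ is unsold has revenue at most $2\cdot\frac52+5+2+c+\frac12<c+13$. So every rational outcome sells part of $W$, and has $b_2\ge L$. Each conversion in $A$ then costs the bidder at least $L\tau=4$, as does each conversion in $S$. Her payoff is at most $2\eps^2$.

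\step{Step 4: the other values of $\phi$.}
If $\phi\ge T+\eps$, every conversion outside $Z$ costs at least $T+\eps$. So $\eps V_0(A\cup S)\le T\eps^2$, and the payoff is at most $2(2\eps+\eps^2)\le5\eps$.

The event $|\phi-T|<\eps$ has probability at most $4\eps$, and the payoff is always below $5$. Altogether, every target earns at most $5\eps+20\eps$ in expectation.\qed

\section{Proof of Theorem~\ref{th:coarse}}\label{app:coarse}

Let $T_1=1$, with no cap. Put $\zeta=100\eps^2$ and $L=20/\eps$.

\begin{center}
\begin{tabular}{lllll}
\toprule
Block&Buyers&Size&Floor&Conversions\\
\midrule
$Z$&$0$&$\int q_0=\zeta$&$f/q_0$ exponential, mean $1/2$&\\
$A$&$0,1$&$\int q_0=1$&$f=q_1$&$q_1/q_0\in[1,1+\eps]$\\
$Y$&$0,1$&$\int q_0=3$&$f=q_1$&$q_1/q_0\in[1+3\eps,1+4\eps]$\\
$D$&$0$&$\int q_0=1$&$f/q_0\in[1+7\eps,1+8\eps]$&\\
$S$&$1$&$\int q_1=5$&$0$&\\
$W$&$1$&$\int q_1=1$&$f/q_1\in[L,2L]$&\\
\bottomrule
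\end{tabular}
\end{center}

Let $R=\int_{A\cup Y\cup S}q_1\ge9$. Note that $v\zeta+2\eps<2.6\eps$.

\step{Step 1: three facts valid for both classes of reserves.}

(a) Buyer 1 gains slack only on $S$, so $V_1(W)\le5/(L-1)<\eps/2$.

(b) If both buyers win something, then each pays at least the other's bid on every query she wins. With uniform reserves, the other's bid clears her own reserve everywhere, so it is either admitted or below the floor. With anonymous reserves, it is either admitted or below the winner's reserve or the floor.

(c) Consider the uniform reserves $r_i(x)=w_i(x)$, or the anonymous reserve $\max\{w_0,w_1\}$. The bids $b_i=T_i$ form an outcome. No buyer can gain slack, so in every outcome each winner pays exactly her $w_i$. Every query with $\max\{w_0,w_1\}\ge f$ is then sold at the price $\max\{w_0,w_1\}$. In particular, revenue is at least $R$.

\step{Step 2: the $\ua$ bid $b=1+\eps$.}
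Let $\zeta_b=\int_{Z\cap\{f\le bq_0\}}q_0$. The profile in (c) earns
\[
R+b\zeta_b+\int_A(bq_0-q_1)=R+b\zeta_b+\eps/2 .
\]
Any outcome earns at most $R+b\zeta_b+\int_A(bq_0-q_1)y_0+V_1(W)$.

If $V_1(W)>0$, then $b_1\ge L$, and by (b) the bidder wins nothing in $A$. By (a), such an outcome is not rational. So a rational outcome has $V_1(W)=0$ and gives the bidder all of $A$. She earns at least $v-b=\eps$.

\step{Step 3: a target $T\le1-\eps$.}
Conversions outside $Z$ cost at least $1$, so she buys at most $\zeta/\eps$ of them. Her payoff is at most $v\zeta+2\eps\cdot\zeta/\eps\le4\zeta$.

\step{Step 4: a target $T>1-\eps$.}
Fix a rational outcome in which her payoff is positive. She earns less than $2.6\eps$ on $Z\cup A$, and loses at least $\eps$ per conversion on $Y\cup D$. So $V_0(Y\cup D)<2.6$. She also pays less than $vV_0$ in total.

If buyer 1 won nothing in $Y$, revenue would be at most $5+\eps/2+v(\zeta+1+2.6)<9\le R$, contrary to (c). So buyer 1 wins part of $Y$. By (b), $b_0$ is finite and
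\begin{equation}\label{eq:ratio}
b_0\le(1+4\eps)\,b_1 .
\end{equation}
Since $b_0$ is finite, the bidder's slack is zero. Her payoff is positive, so $T<v$.

\step{Step 5: comparison with zero reserves.}
Let $1-\eps<T<v$, and set all reserves to zero. All of $D$ would cost the bidder at least $5\eps$ in slack, and she gains less than $2.6\eps$ elsewhere. So $b_0<1+8\eps$. By (a), $b_1<2L$. Both slacks are zero in every outcome, and Poincar\'e--Miranda on $[T,1+8\eps]\times[1,2L]$ shows that an outcome exists.

Buyer 1 gains slack $5$ on $S$, and loses at most $\int_{A\cup Y}(2q_0-q_1)\le4$ on $A\cup Y$. So she buys part of $W$, and $b_1\ge L$. She therefore wins all of $A\cup Y\cup S$ and pays at least $R$.

The bidder gains slack at least $(T-\frac12)\zeta\ge49\eps^2$ on $Z$. She spends it on $D$, at no more than $9\eps$ per conversion. Thus $V_0(D)>5\eps$, and revenue exceeds $R+4\eps$.

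For any reserves, an outcome in which $D$ is unsold earns at most $R+2\eps+v\zeta+\eps/2<R+4\eps$. So the rational outcome of Step 4 sells part of $D$, and $b_0\ge1+7\eps$. By \eqref{eq:ratio},
\[
b_1\ge\frac{1+7\eps}{1+4\eps}>v .
\]
By (b), every conversion outside $Z$ now costs the bidder more than $v$. Her payoff is at most $v\zeta$.

Together with Step 3, this gives $u^*(\tcpa|v)\le4\zeta=400\eps^2$.\qed

\end{document}
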